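# Cutting the box in two: a short proof of the Madiman–Marcus–Tetali inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the compound-set inequality of Madiman, Marcus and Tetali, at full strength, by cutting a product set in two and applying the AM–GM inequality. The proof uses no entropy, no system of representatives and no projection inequality. In an independent supplement, one chain-rule computation gives the two "illustrative results" of their paper and proves their conjectured Plünnecke inequality for fractional covers.

## 1. Introduction

### The theorem

Let $X=X_1\times\dots\times X_k$ be a product of finite sets, with $k\ge1$. For $s\subseteq[k]$ write $\bar s=[k]\setminus s$ and $x_s=(x_i)_{i\in s}$. A *fractional cover* is a family $\mathcal C$ of subsets of $[k]$ with weights $\alpha_s\ge0$ such that $\sum_{s\ni i}\alpha_s\ge1$ for every $i\in[k]$. We discard sets of weight zero. Sums and products over $s$ run over $\mathcal C$.

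Let $f_s$, for $s\subseteq[k]$, be functions on $X$ such that $f_s(x)$ depends only on $x_s$, and write $f=f_{[k]}$. Following [MMT], $f$ is *partition-determined* with respect to $\mathcal C$ if $f_s(x)$ and $f_{\bar s}(x)$ determine $f(x)$ for each $s\in\mathcal C$. We use only the following immediate consequence:

$$
\text{for each } s\in\mathcal C,\quad f(x)\text{ is determined by } f_s(x)\text{ and }x_{\bar s}. \tag{$*$}
$$

**Theorem 1** ([MMT, Theorem 3.2]). *Let $(\mathcal C,\alpha)$ be a fractional cover and assume $(*)$. For $Y\subseteq f(X)$, put*

$$T_s=\{f_s(x):x\in X,\ f(x)\in Y\}.$$

*Then*

$$|Y|\le\prod_s|T_s|^{\alpha_s}.$$

For $f_s(x)=x_s$, this is the fractional Loomis–Whitney–Shearer projection inequality. For sums in a commutative semigroup, it gives

$$|X_1+\dots+X_k|\le\prod_s\Big|\sum_{i\in s}X_i\Big|^{\alpha_s}.$$

### Previous proofs

Gyarmati, Matolcsi and Ruzsa [GMR1] proved the sumset case for the cover by all $(k-1)$-element sets. Balister and Bollobás [BB] extended it to uniform covers, and [MMT] proved Theorem 1. All three proofs have the same steps.

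1. Order each $X_i$, and represent each $y\in Y$ by its lexicographically least preimage.
2. Prove that $f_s$ is injective on the $s$-projection of the set of representatives.
3. Apply Shearer's entropy inequality, or the corresponding projection inequality, to that set.

The simplest version I know is that of [BB], which is written for sums but adapts directly to Theorem 1. It quotes the inequality in step 3. That inequality is itself a case of Theorem 1 and needs its own proof, by entropy or by induction on dimension with Hölder's inequality [LW, BT].

In 2026, Lau, Nair and Zhu [LNZ] used convex optimization to prove a maximal-coupling form of Shearer's lemma for sums in abelian groups, which implies a corresponding sumset inequality. (I rely on the account of their work in [NNZ].) Nair, Namayandeh and Zhu [NNZ] then proved the Plünnecke–Ruzsa inequality by maximizing joint entropy.

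### What is new

Section 2 replaces all three steps by a single induction whose only tool is weighted AM–GM. For $f_s(x)=x_s$ it is a short proof of the inequality in step 3. The general theorem costs only one further observation, that two sets are disjoint.

Sections 3 and 4 are not needed for Theorem 1. They cover the two results displayed in the introduction of [MMT]. Section 3 proves the entropy result under weaker hypotheses, in a form that also implies Theorem 1. Section 4 proves the restricted sumset result and Conjecture 3.8 of [MMT]. I know of no earlier proof of that conjecture for general covers. The nonabelian results of [MMT] are not treated here.

## 2. Proof of Theorem 1

Induct on $|X|$. The case $|Y|\le1$ is trivial. Otherwise, split some factor $X_i$ into two nonempty parts. This cuts $X$ into two smaller products $X'$ and $X''$, on which $(*)$ still holds. Partition $Y$ into

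$$Y'=Y\cap f(X'),\qquad Y''=Y\setminus f(X')\subseteq f(X'').$$

Let $T'_s,T''_s\subseteq T_s$ be the sets that the theorem attaches to $(X',Y')$ and $(X'',Y'')$.

*If $i\in s$, then $T'_s$ and $T''_s$ are disjoint.* Indeed, if $f_s(x')=f_s(x'')$ with $x'\in X'$ and $x''\in X''$, then $(*)$ gives $f(x'')=f(x'_s,x''_{\bar s})\in f(X')$, so $f(x'')\notin Y''$.

For $s\ni i$, put $w_s=\alpha_s/\sum_{t\ni i}\alpha_t$. These weights sum to $1$, and $w_s\le\alpha_s$. Let $P=\prod_s|T_s|^{\alpha_s}>0$. The induction hypothesis, the bound $|T'_s|/|T_s|\le1$, and AM–GM give, in turn,

$$
\frac{|Y'|}{P}
\le\prod_s\left(\frac{|T'_s|}{|T_s|}\right)^{\alpha_s}
\le\prod_{s\ni i}\left(\frac{|T'_s|}{|T_s|}\right)^{w_s}
\le\sum_{s\ni i}w_s\frac{|T'_s|}{|T_s|}.
$$

The same holds for $Y''$. Adding the two bounds and using disjointness,

$$
\frac{|Y|}{P}\le\sum_{s\ni i}w_s\,\frac{|T'_s|+|T''_s|}{|T_s|}\le1.\qquad\blacksquare
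$$

**Credit.** Exchanging a block of coordinates comes from [GMR1], and giving $X'$ priority over $X''$ is what remains of their lexicographic order. Slicing proofs of projection inequalities go back to [LW]. Box-splitting for projections is also used in the analysis of database joins [DLT]. The point here is that the induction can be run directly on the images $T_s$, so $Y$ never has to be embedded in a product.

## 3. The entropy inequality

All random variables take finitely many values, and $H$ denotes Shannon entropy. The following lemma is the chain-rule computation from the Llewellyn–Radhakrishnan proof of Shearer's lemma [Ra], used in both directions as in [MT] and [BB, Theorem 4].

**Lemma 2.** *For any random variables $Z_0,Z_1,\dots,Z_k,W$, put*

$$h_i=H(Z_i\mid Z_0,Z_{[i-1]})-H(Z_i\mid W,Z_{[i-1]})\qquad(1\le i\le k).$$

*Then for every $s\subseteq[k]$,*

$$\sum_{i\in s}h_i\le H(Z_s\mid Z_0)-H(Z_s\mid W,Z_{\bar s}),$$

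*with equality for $s=[k]$.*

*Proof.* By the chain rule, the right side equals

$$\sum_{i\in s}\Big[H(Z_i\mid Z_0,Z_{s\cap[i-1]})-H(Z_i\mid W,Z_{\bar s\cup[i-1]})\Big].$$

Conditioning reduces entropy, so the $i$th term is at least $h_i$. For $s=[k]$ it equals $h_i$. $\blacksquare$

**Theorem 3.** *Let $(\mathcal C,\alpha)$ be a fractional cover and assume $(*)$. Let $Z$ be a random element of $X$ whose law has the form*

$$\mathbb P(Z=x)=g(f(x))\prod_{i=1}^kp_i(x_i)$$

*for nonnegative functions $g,p_1,\dots,p_k$. Then*

$$H(f(Z))\le\sum_s\alpha_sH(f_s(Z)).$$

*Proof.* Write $W=f(Z)$ and $W_s=f_s(Z)$, and fix $s\in\mathcal C$. By $(*)$, fixing $W_s$ and $Z_{\bar s}$ fixes $W$, and hence the factor $g$. The conditional law of $Z_s$ is therefore proportional to $\prod_{i\in s}p_i$ on the fibre of $f_s$ over $W_s$. This law does not depend on $Z_{\bar s}$, so

$$H(Z_s\mid W_s)=H(Z_s\mid W_s,Z_{\bar s})\le H(Z_s\mid W,Z_{\bar s}).\tag{1}$$

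Apply Lemma 2 with $Z_0$ constant. Then $h_i\ge0$ and $\sum_ih_i=H(Z)-H(Z\mid W)=H(W)$. By (1),

$$H(W_s)=H(Z_s)-H(Z_s\mid W_s)\ge\sum_{i\in s}h_i.$$

Multiply by $\alpha_s$ and sum over $s$. $\blacksquare$

Two special cases are of interest.

- **Independent coordinates.** Taking $g=1$ gives [MMT, Theorem 2.5], without its additional assumption that $f$ is *strongly* partition-determined. For sums and regular hypergraphs, this is their illustrative entropy result.
- **A uniform value with a uniform preimage.** For nonempty $Y$, choose $W$ uniformly from $Y$ and then $Z$ uniformly from $f^{-1}(W)$. This law has the required form, with every $p_i=1$. Since $H(W)=\log|Y|$ and $H(W_s)\le\log|T_s|$, we obtain a second proof of Theorem 1, again without representatives.

**Remark.** For completeness, we also derive the submodularity statement [MMT, Theorem 2.3]. Suppose the coordinates are independent and $f$ is strongly partition-determined. The latter condition implies that, for every $s$, the variables $W$ and $W_s$ determine each other given $Z_{\bar s}$. Hence

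$$H(W_s)=H(W\mid Z_{\bar s})=H(W,Z_{\bar s})-\sum_{i\notin s}H(Z_i).$$

This is submodular in $s$ because joint entropy is submodular.

## 4. Restricted sums and a fractional Plünnecke inequality

Let $A,B_1,\dots,B_k$ be finite nonempty subsets of an abelian group. Write $B_s^+=\sum_{i\in s}B_i$, with $B_\emptyset^+=\{0\}$, and put $B=B^+_{[k]}$. Let $(\mathcal C,\alpha)$ be a fractional cover, and put $c=\sum_s\alpha_s\ge1$.

**Theorem 4.**

*(a) For every nonempty $D\subseteq B$,*

$$|A+D|^c\le|D|^{c-1}\prod_s|A+B_s^+|^{\alpha_s}.$$

*(b) There is a nonempty $A'\subseteq A$ with*

$$\frac{|A'+B|}{|A'|}\le\prod_s\left(\frac{|A+B_s^+|}{|A|}\right)^{\alpha_s}.$$

Part (a) is [MMT, Theorem 3.6], which contains their illustrative cardinality result. Special cases appear in [GMR1, GMR2, BB]. Part (b) is [MMT, Conjecture 3.8]. It was known for the cover by singletons [Ru] and for the cover by all sets of a given size [GMR2].

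We prove (a) directly because its deduction from Theorem 1 in [MMT] has a gap. That deduction assumes that $a+b_1+\dots+b_k\in A+D$ forces $b_1+\dots+b_k\in D$. This fails in $\mathbb Z$ for $k=1$, $A=B_1=\{0,1\}$, $D=\{1\}$, $a=1$ and $b_1=0$.

Both parts follow from the next proposition. Its maximize-and-resample step is the "Markov recombination" of [NNZ], where the cover by singletons is treated. Combining that step with Lemma 2 handles all covers.

**Proposition 5.** *If $U$ and $W$ are random variables with $U\in A$ and $W-U\in B$, then*

$$H(W)-H(U)\le\sum_s\alpha_s\big(\log|A+B_s^+|-H(U)\big).$$

*Proof.* Consider the laws of $Z=(Z_0,\dots,Z_k)$ on $A\times B_1\times\dots\times B_k$ for which $Z_0$ is distributed as $U$ and $Z_0+\dots+Z_k$ is distributed as $W$. They form a nonempty compact set. Choose one that maximizes $H(Z)$. The claim involves only the separate laws of $U$ and $W$, so we may take $U=Z_0$ and $W=Z_0+\dots+Z_k$.

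For any $s\subseteq[k]$, put $W_s=Z_0+\sum_{i\in s}Z_i$. Since $Z$ and $(W_s,Z_s,Z_{\bar s})$ determine each other,

$$H(Z)=H(W_s,Z_{\bar s})+H(Z_s\mid W_s,Z_{\bar s}).$$

Keep $W_s$ and $Z_{\bar s}$, and resample $(Z_0,Z_s)$ from its conditional law given $W_s$ alone. This preserves $W$ and the law of $Z_0$, and it replaces the last term above by $H(Z_s\mid W_s)$. By maximality,

$$H(Z_s\mid W_s)\le H(Z_s\mid W_s,Z_{\bar s})=H(Z_s\mid W,Z_{\bar s}).$$

Since $H(Z_0,Z_s)=H(W_s,Z_s)$, Lemma 2 now gives

$$H(W_s)-H(Z_0)=H(Z_s\mid Z_0)-H(Z_s\mid W_s)\ge\sum_{i\in s}h_i,$$

with equality for $s=[k]$. Here the $h_i$ may be negative, so let $J=\{i:h_i>0\}$. Then

$$
H(W)-H(Z_0)\le\sum_{i\in J}h_i\le\sum_s\alpha_s\sum_{i\in s\cap J}h_i\le\sum_s\alpha_s\big(H(W_{s\cap J})-H(Z_0)\big).
$$

Finally, $H(W_{s\cap J})\le\log|A+B^+_{s\cap J}|\le\log|A+B^+_s|$. $\blacksquare$

*Proof of Theorem 4(a).* Let $W$ be uniform on $A+D$, and choose $U\in A$ with $W-U\in D$. Then $H(W)\le H(U)+\log|D|$. By Proposition 5,

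$$
\begin{aligned}
c\log|A+D|&\le H(W)+(c-1)\big(H(U)+\log|D|\big)\\
&\le(c-1)\log|D|+\sum_s\alpha_s\log|A+B_s^+|.\qquad\blacksquare
\end{aligned}
$$

*Proof of Theorem 4(b).* We use a matching form of the flow argument in [NNZ, Appendix A]; see also [LN]. Write

$$\min_{\emptyset\ne A'\subseteq A}\frac{|A'+B|}{|A'|}=\frac pq$$

with $p,q$ positive integers. Form a bipartite graph with $p$ copies of each element of $A$ on the left and $q$ copies of each element of $A+B$ on the right. Join the copies of $a$ to the copies of $w$ whenever $w-a\in B$. Since $q|A'+B|\ge p|A'|$ for all $A'\subseteq A$, Hall's theorem gives a matching that covers the left side.

Let $(U,W)$ be the pair of group elements at the ends of a uniformly random edge of this matching. Then $U$ is uniform on $A$, and each value of $W$ has probability at most $q/(p|A|)$. Hence $H(W)-H(U)\ge\log(p/q)$, and Proposition 5 gives the result. $\blacksquare$
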